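\documentclass[11pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Av}{\mathrm{A}}
\newcommand{\oM}{\overline{M}}
\newcommand{\ud}{\underline{d}}
\newcommand{\FC}{\overline{\mathrm{FC}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title[Mean almost periodicity beyond abelian groups]{Mean almost periodicity and pure point spectrum\\ beyond abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

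\begin{abstract}
Lenz, Spindeler and Strungaru proved that an action of a locally compact abelian group has pure point spectrum if and only if its generic points are mean almost periodic. We determine the groups for which this remains true. Among second countable unimodular amenable groups, they are exactly those in which the elements with relatively compact conjugacy class form a subgroup of finite index. For these groups we also remove genericity and give a spectral description of all mean almost periodic points. We then show that the almost everywhere form of the theorem reaches much further. It holds for all solvable and all almost connected unimodular amenable groups, although it fails for some finitely generated amenable groups.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The subject of this article is the question whether pure point spectrum can be recognized on a single orbit. We consider a locally compact group $G$ acting continuously on a compact metric space $(X,d)$ and preserving a probability measure $m$. Following Mackey \cite{Mac}, we speak of pure point spectrum if the finite-dimensional invariant subspaces span a dense subspace of $L^2(X,m)$. A point is mean almost periodic if its orbit is totally bounded in the Besicovitch pseudometric, which is obtained by averaging $d(sx,sy)$ over $s$ in a F\o lner sequence.

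For abelian $G$ the question was answered by Lenz, Spindeler and Strungaru \cite[Theorem~2.8]{LSS}. Their theorem has two parts. First, if $m$ has a generic point, then pure point spectrum is equivalent to mean almost periodicity of one, or of every, generic point. Second, if $m$ is ergodic and the pointwise ergodic theorem is available, it is equivalent to mean almost periodicity of almost every point. The counterpart for diffraction is in \cite{LSS2}.

Two directions of research border on this result. In one of them the group is abelian. Lenz and Strungaru \cite{LS} and Babel, Can, Kwietniak and Oprocha \cite{BCKO} read off the point part of the spectrum from Wiener--Wintner generic points, and Francis, Ramsey and Strungaru \cite{FRS} treat non-ergodic measures. In the other direction the group is amenable, and pure point spectrum is related to mean equicontinuity and bounded complexity, as in the work of Fuhrmann, Gr\"oger and Lenz \cite{FGL} and of Yu, Zhang and Zhang \cite{YZZ}. These conditions compare different orbits with each other. To our knowledge, it has not been decided for which groups the criterion of \cite{LSS}, which involves one orbit only, is valid.

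The difficulty is the following. Mean almost periodicity of $x$ concerns the average of $d(sx,stx)$ over $s$, whereas genericity of $x$ controls the average of $d(sx,tsx)$. The proof in \cite{LSS} rests on the equality of these two quantities. For the supremum norm, left and right almost periodicity agree on every group, a basic fact of the theory begun by von Neumann \cite{vN}. For averages we will see that they differ already on the discrete Heisenberg group.

Section~\ref{s:background} fixes the setting. In Section~\ref{s:limit} we show, for every group and every point, that the second average detects a uniform version of pure point spectrum for the limit measures of the point (Theorem~\ref{t:left}).

Section~\ref{s:main} contains the first main result, Theorem~\ref{t:main}. Let $N$ be the subgroup of elements of $G$ with relatively compact conjugacy class. If $N$ has finite index, then an arbitrary point is mean almost periodic if and only if its limit measures have uniformly pure point spectrum. For abelian $G$ and a generic point this is the first part of the theorem of \cite{LSS}. For non-generic points it appears to be new even for $G=\ZZ$, and an example shows that the uniformity cannot be omitted.

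In Section~\ref{s:sharp} we prove that the assumption on the group is necessary. If $G$ is second countable and $N$ has infinite index, then every F\o lner sequence has a subsequence along which the criterion fails for a generic point (Theorem~\ref{t:sharp}). For discrete groups both implications fail. In particular, a finitely generated amenable group satisfies the first part of the theorem of \cite{LSS} if and only if it is virtually abelian (Corollary~\ref{c:classification}).

The second part behaves differently, as we show in Section~\ref{s:ae}. It holds whenever $G$ has a finite normal series whose factors have relatively compact conjugacy classes (Theorem~\ref{t:ae}). Thus it holds for unimodular solvable groups and for the Euclidean motion groups. The theorem includes a version for non-ergodic measures. We give amenable groups, one of them finitely generated, for which the second part fails. We do not determine the exact class of groups for this part.

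As to methods, the space average of the metric and the domination relation $\prec$ are taken from Lenz \cite{Len}, and the evaluation of this space average along an orbit is the idea of \cite{LSS}. The positive results of Sections~\ref{s:main} and~\ref{s:ae} come from a smoothing argument in the spirit of Bochner--Fej\'er summation, which is placed in Appendix~\ref{a:length}. The counterexamples of Section~\ref{s:sharp} use Broder's min-wise sampling \cite{Bro} and a fact on conjugacy classes proved in Appendix~\ref{a:conj}. Relatively compact conjugacy classes are known to govern another left--right problem: by Paterson \cite{Pat1} and Milnes \cite{Mil}, they characterize the $\sigma$-compact amenable groups on which every topologically left invariant mean is also topologically right invariant.

\section{Background on groups, averages and length functions}\label{s:background}

This section sets up the notation and lists the standard facts that we use.

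\bigskip

Throughout, $G$ is a $\sigma$-compact, locally compact, unimodular, amenable group. It is written multiplicatively, with neutral element $e$ and Haar measure $|\cdot|$. A \textit{F\o lner sequence} is a sequence $(B_n)$ of non-empty, open, relatively compact sets with
\[
\frac{|tB_n\triangle B_n|+|B_nt\triangle B_n|}{|B_n|}\to0\qquad\text{for all }t\in G.
\]
So our F\o lner sequences are two-sided. Only unimodular amenable groups can have such a sequence, and all second countable ones do \cite{OW}. We assume that a F\o lner sequence is given. Note that $(B_n^{-1})$ is then a F\o lner sequence as well. We put
\[
\Av_n(h):=\frac1{|B_n|}\int_{B_n}h(s)\dd s,\qquad \oM(h):=\limsup_{n\to\infty}\Av_n(h).
\]
On bounded real functions, $\oM$ is subadditive and invariant under left and right translations. For a probability measure $\nu$ and a bounded, jointly measurable $H$, the theorems of Fubini and Fatou give
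\begin{equation}\label{e:fatou}
\oM\Big(s\mapsto\int H(s,v)\dd\nu(v)\Big)\le\int\oM\big(H(\cdot,v)\big)\dd\nu(v).
\end{equation}

The \textit{$\FC$-centre} of $G$ is the normal subgroup
\[
N:=\{t\in G:\{gtg^{-1}:g\in G\}\text{ is relatively compact}\}.
\]
Fix compact neighbourhoods $K_1\subset K_2\subset\cdots$ of $e$ whose interiors cover $G$. Then $N=\bigcup_j\bigcap_{g}gK_jg^{-1}$ is $\sigma$-compact. By Baire's theorem, $N$ is open if it has finite index.

A \textit{length function} is a map $p:G\to[0,\infty)$ with $p(e)=0$, $p(t^{-1})=p(t)$ and $p(st)\le p(s)+p(t)$. We call $p$ \textit{precompact on} a subgroup $H$ if $H$ is totally bounded in the pseudometric $p(s^{-1}t)$. This means that for every $\eps>0$ there is a finite set $F$ with $H\subset F\{p<\eps\}$. Taking inverses, we may equally ask for $H\subset\{p<\eps\}F$. For $H=G$ we simply say \textit{precompact}. As in \cite{Len}, we write $q\prec p$ if $p(t_n)\to0$ implies $q(t_n)\to0$. The permanence properties of precompactness are collected in Lemma~\ref{l:basic}.

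A \textit{dynamical system} $(X,G)$ is a continuous action of $G$ on a compact metric space $(X,d)$, where we always take $d\le1$. We write $(X,G,m)$ when an invariant Borel probability measure $m$ is specified, and we call $m$ \textit{ergodic} if invariant Borel sets have measure $0$ or $1$. Two elementary inequalities let us pass between $d$ and continuous functions. If $\varphi:X\times X\to[0,\infty)$ is continuous and vanishes on the diagonal, then by compactness there is for each $\eps>0$ a constant $c$ with
\begin{equation}\label{e:up}
\varphi\le\eps+c\,d.
\end{equation}
If $Z\subset X$ is finite and $\eps$-dense, and $d_z:=d(\cdot,z)$, then
\begin{equation}\label{e:down}
d(y,y')\le2\eps+\sum_{z\in Z}|d_z(y)-d_z(y')|.
\end{equation}

For $x\in X$, let $V(x)$ be the set of weak-$*$ limit points of the measures $f\mapsto\Av_n(s\mapsto f(sx))$. It is a non-empty compact set of invariant probability measures, the \textit{limit measures} of $x$. The point is \textit{generic} for $m$ if $V(x)=\{m\}$.

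Put $T_tf:=f(t^{-1}\cdot)$. Let $E$ be a finite set of continuous, finite-dimensional, irreducible unitary representations of $G$. For an invariant measure $\mu$, let $P^\mu_E$ be the orthogonal projection onto the sum of the isotypic components of $L^2(X,\mu)$ that belong to $E$. The length function $p_E(t):=\sum_{\pi\in E}\|\pi(t)-1\|$ is precompact, as finite-dimensional unitary groups are compact, and
\begin{equation}\label{e:pE}
\|T_tg-g\|_{L^2(\mu)}\le p_E(t)\,\|g\|_{L^2(\mu)}\qquad\text{for $g$ in the range of }P_E^\mu.
\end{equation}
The measure $\mu$ has \textit{pure point spectrum} if the union of these ranges is dense in $L^2(X,\mu)$. For abelian $G$ this is the usual notion.

Finally, we use the Peter--Weyl theorem in the following form, see \cite[Chapters~15 and~16]{EFHN}. Suppose that $G$ acts strongly continuously by linear isometries on a Banach space and that all orbits are relatively compact. Then the strong closure of the action is a compact group, and the union of the finite-dimensional invariant subspaces is dense. Each such subspace is equivalent to a direct sum of irreducible unitary representations.

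\section{Mean almost periodic points and limit measures}\label{s:limit}

Here we attach two length functions to a point. One of them defines mean almost periodicity. The other one is shown to carry the spectral information.

\bigskip

Let $(X,G)$ be a dynamical system. The Besicovitch pseudometric
\[
D(x,y):=\oM\big(s\mapsto d(sx,sy)\big)
\]
is $G$-invariant, since $\oM$ is right invariant. For $x\in X$ and $t\in G$ we put
\[
r_x(t):=\oM\big(s\mapsto d(sx,stx)\big)=D(x,tx),\qquad l_x(t):=\oM\big(s\mapsto d(sx,tsx)\big).
\]
By the invariance of $\oM$, both are length functions. As upper limits of continuous functions, they are Borel in $t$ and in $x$. The function $l_x$ is even continuous, because $l_x(t)\le\max_yd(y,ty)$. Moreover,
\begin{equation}\label{e:conj}
D(sx,tx)=r_x(s^{-1}t),\qquad r_{gx}(t)=r_x(g^{-1}tg).
\end{equation}

\begin{definition}[Mean almost periodic points]
A point $x\in X$ is mean almost periodic if its orbit is totally bounded with respect to $D$, that is, if $r_x$ is precompact.
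\end{definition}

\begin{remark}
(a) By \eqref{e:up}, the choice of the metric plays no role.

(b) The definition in \cite{LSS} asks that the sets $\{r_x<\eps\}$ be relatively dense. If $G$ is abelian or discrete, then $r_x$ is continuous, so that finitely many translates of $\{r_x<\eps\}$ cover any given compact set. Hence the two definitions agree in these cases. For other groups, relative denseness is too weak to have the desired spectral meaning. For instance, in the action of the real Heisenberg group on its quotient by a lattice every point has a relatively dense stabilizer. Yet the centre acts non-trivially, while it is trivial in every finite-dimensional unitary representation.
\end{remark}

\begin{definition}[Uniformly pure point spectrum]
A set $V$ of invariant probability measures has uniformly pure point spectrum if for all $f\in C(X)$ and $\eps>0$ there is a finite set $E$ as in Section~\ref{s:background} with
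\[
\|f-P^\mu_Ef\|_{L^2(\mu)}<\eps\qquad\text{for all }\mu\in V.
\]
\end{definition}

For $V=\{m\}$ this is just pure point spectrum of $m$. For abelian $G$ it says that finitely many characters carry all spectral measures of $f$ up to an arbitrarily small mass.

Following \cite{Len}, we associate to an invariant measure $\mu$ the continuous length function
\[
\ud_\mu(t):=\int_Xd(y,ty)\dd\mu(y).
\]
Since $y\mapsto d(y,ty)$ is continuous, the definition of $V(x)$ gives
\begin{equation}\label{e:lmax}
l_x(t)=\max_{\mu\in V(x)}\ud_\mu(t).
\end{equation}

\begin{theorem}\label{t:left}
For a dynamical system $(X,G)$ and any $x\in X$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] The length function $l_x$ is precompact.
\item[(ii)] The set $V(x)$ has uniformly pure point spectrum.
\end{itemize}
Moreover, an invariant measure $m$ has pure point spectrum if and only if $\ud_m$ is precompact.
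\end{theorem}

\begin{remark}
For abelian $G$ the last statement is the main result of \cite{Len}.
\end{remark}

\begin{proof}
Let $V$ be any non-empty set of invariant probability measures and $l:=\sup_{\mu\in V}\ud_\mu$. By \eqref{e:lmax}, it is enough to show that $l$ is precompact if and only if $V$ has uniformly pure point spectrum. For $f\in C(X)$ put
\[
\|f\|_V:=\sup_{\mu\in V}\|f\|_{L^2(\mu)},\qquad q_f(t):=\|T_tf-f\|_V.
\]
Each $q_f$ is a length function.

Suppose that $l$ is precompact. Inequality \eqref{e:up} with $\varphi(y,y')=|f(y)-f(y')|^2$ gives $q_f\prec l$. So the orbit of every $f\in C(X)$ is totally bounded for $\|\cdot\|_V$. Therefore $G$ acts on the Hausdorff completion $\mathcal B$ of $(C(X),\|\cdot\|_V)$ strongly continuously, isometrically and with relatively compact orbits. Given $f$ and $\eps$, the Peter--Weyl theorem provides a finite-dimensional invariant subspace $W\subset\mathcal B$ and $g\in W$ with $\|f-g\|_V<\eps$. Let $E$ be the set of irreducible constituents of $W$. For $\mu\in V$, the canonical map $\mathcal B\to L^2(X,\mu)$ is an equivariant contraction, so it sends $W$ into the range of $P_E^\mu$. Hence $\|f-P^\mu_Ef\|_{L^2(\mu)}<\eps$.

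Conversely, suppose that $V$ has uniformly pure point spectrum. Given $f$ and $\eps$, choose $E$ as in the definition. Then \eqref{e:pE} yields $q_f\le2\eps+\|f\|_\infty\,p_E$. Thus every $q_f$ is precompact by Lemma~\ref{l:basic}(b). By \eqref{e:down} we have $l\le2\eps+\sum_{z\in Z}q_{d_z}$, and Lemma~\ref{l:basic}(a),(b) show that $l$ is precompact.
\end{proof}

\section{Bounded conjugacy classes and pure point spectrum}\label{s:main}

We now compare $r_x$ and $l_x$ on the $\FC$-centre. Together with Theorem~\ref{t:left}, this leads to the first main result.

\bigskip

For $t\in N$ we have $ts=sw$, where $w=s^{-1}ts$ stays in a compact set. As $w$ depends on $s$, smallness of $r_x(w)$ for each single $w$ does not directly bound $l_x(t)$. We overcome this by an additional average over almost periods.

\begin{prop}[Comparison of the two sides]\label{p:compare}
Let $(X,G)$ be a dynamical system and $x\in X$. If one of $r_x$ and $l_x$ is precompact on $G$, then the other one is precompact on $N$.
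\end{prop}

\begin{proof}
Let $\phi:G\to X$ be any continuous map, and define Borel length functions by
\[
r(t):=\oM\big(s\mapsto d(\phi(s),\phi(st))\big),\qquad l(t):=\oM\big(s\mapsto d(\phi(s),\phi(ts))\big).
\]
We show that $l$ is precompact on $N$ if $r$ is precompact on $G$. The choice $\phi(s)=sx$ then gives one half of the proposition. The choice $\phi(s)=s^{-1}x$ with the F\o lner sequence $(B_n^{-1})$ gives $r=l_x$ and $l=r_x$, and thus the other half.

Let $\eps>0$, and let $c$ be the constant that Lemma~\ref{l:smooth} assigns to $G$, $r$ and $\eps$. Fix $t\in N$ and apply that lemma to the closure of the conjugacy class of $t$. With $r^*(t):=\sup_gr(gtg^{-1})$, we obtain a probability measure $\nu$ such that
\[
\int r\dd\nu\le\eps\qquad\text{and}\qquad\|w\nu-\nu\|\le\eps+c\,r^*(t)\quad\text{for all conjugates $w$ of $t$}.
\]
Put $H(s):=\int d(\phi(s),\phi(sv))\dd\nu(v)$. Then $\oM(H)\le\eps$ by \eqref{e:fatou}. For $s\in G$ and $w=s^{-1}ts$ we have $tsv=swv$ for all $v$. Hence
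\begin{align*}
d(\phi(s),\phi(ts))&\le\int d(\phi(s),\phi(swv))\dd\nu(v)+\int d(\phi(tsv),\phi(ts))\dd\nu(v)\\
&\le H(s)+\|w\nu-\nu\|+H(ts).
\end{align*}
Applying $\oM$, we arrive at
\[
l(t)\le3\eps+c\,r^*(t)\qquad\text{for all }t\in N,
\]
where $c$ does not depend on $t$. By Lemma~\ref{l:basic}(c) the function $r^*$ is precompact, and the claim follows from Lemma~\ref{l:basic}(b).
\end{proof}

\begin{theorem}\label{t:main}
Suppose that $N$ has finite index in $G$. For a dynamical system $(X,G)$ and any $x\in X$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] The point $x$ is mean almost periodic.
\item[(ii)] The set $V(x)$ has uniformly pure point spectrum.
\end{itemize}
The implication from (i) to (ii) holds under the weaker assumption that $G/\overline N$ is compact.
\end{theorem}

\begin{remark}
Besides abelian groups, the theorem covers all crystallographic groups, all groups with relatively compact commutator subgroup, and all countable restricted direct products of finite groups. The weaker assumption holds for the Euclidean motion groups, since translations belong to $N$.
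\end{remark}

\begin{proof}
If $N$ has finite index, then a length function is precompact on $G$ as soon as it is precompact on $N$, by Lemma~\ref{l:basic}(d). So Proposition~\ref{p:compare} shows that $r_x$ is precompact if and only if $l_x$ is. Theorem~\ref{t:left} gives the equivalence.

Now let $G/\overline N$ be compact and assume (i). By Proposition~\ref{p:compare}, $l_x$ is precompact on $N$. For $\eps>0$ the set $U=\{l_x<\eps\}$ is open, so $UN=U\overline N$. Compactness of $G/\overline N$ then gives a finite set $F$ with $G=UNF$. By Lemma~\ref{l:basic}(d), $l_x$ is precompact, and Theorem~\ref{t:left} gives (ii).
\end{proof}

For generic points we obtain the first part of the theorem of \cite{LSS} for all these groups.

\begin{coro}\label{c:generic}
Suppose that $N$ has finite index and that $(X,G,m)$ has a generic point. Then the following conditions are equivalent:
\begin{itemize}
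\item[(i)] The measure $m$ has pure point spectrum.
\item[(ii)] All generic points are mean almost periodic.
\item[(iii)] Some generic point is mean almost periodic.
\end{itemize}
\end{coro}

For abelian $G$, passing to subsequences in \cite{LSS} shows that each limit measure of a mean almost periodic point has pure point spectrum; this is used in \cite{FRS}. That condition alone is not sufficient.

\medskip

\textbf{Example - uniformity is needed.} Let $G=\ZZ$ act on $\{-1,1\}^\ZZ$ by the shift, and let $B_n=\{1,\dots,n\}$. Let $\mu_k$ be the invariant probability measure on the finite orbit of $w_k(i):=(-1)^{\lfloor i/k\rfloor}$. The $\mu_k$ converge to a measure $\mu_\infty$ on the two constant sequences. Choose $k_j\le j$ so that every positive integer occurs infinitely often, and let $x$ agree with $w_{k_j}$ on $[j!,(j+1)!)$. For $j!\le n<(j+1)!$, all but $o(n)$ points of $B_n$ are covered by full periods of $w_{k_{j-1}}$ and $w_{k_j}$. So every element of $V(x)$ is a convex combination of two of the measures $\mu_1,\mu_2,\dots,\mu_\infty$. It has finite support and thus pure point spectrum. However, $w_k(\cdot+k)=-w_k$ gives $\oM(|x(\cdot+k)-x|)=2$ for all $k\ge1$. Hence $x$ is not mean almost periodic.

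\section{Necessity of the assumption on the group}\label{s:sharp}

The aim of this section is to show that Corollary~\ref{c:generic} fails whenever $N$ has infinite index. We construct a function on $G$ that is invariant in the mean under left translations and looks like coin tossing under right translations. In this section $G$ is second countable.

\bigskip

For $h:G\to\{-1,1\}$ and $\bt=(t_1,\dots,t_k)\in G^k$ we write
\[
h_\bt(s):=h(s)\,h(st_1)\cdots h(st_k).
\]

\begin{lemma}[A one-sided random function]\label{l:random}
Let $G$ be non-compact. After passing to a subsequence of $(B_n)$, there is a Borel function $h:G\to\{-1,1\}$ with the following properties.

(a) $\Av_n(|h(t\,\cdot)-h|)\to0$ for every $t\in G$.

(b) $\Av_n(h)\to0$, and $\Av_n(h_\bt)\to0$ for every $k\ge1$ and almost every $\bt\in(G\setminus N)^k$.
\end{lemma}

\begin{proof}
We first note that $|B_n|\to\infty$. Indeed, for every compact $K$,
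\[
|B_n|=\int_G\frac{|tB_n\cap B_n|}{|B_n|}\dd t\ge\int_K\frac{|tB_n\cap B_n|}{|B_n|}\dd t\to|K|.
\]
For a Borel function $g:G\to\{-1,1\}$ put
\[
R_{j,n}(g):=\int_{K_j}\Av_n(|g(t\,\cdot)-g|)\dd t+|\Av_n(g)|^2+\sum_{k=1}^j\int_{(K_j\setminus N)^k}|\Av_n(g_\bt)|^2\dd\bt.
\]

\textit{Claim.} For every $j$ and all sufficiently large $n$ there is a $g$ with $R_{j,n}(g)<2^{-j}$.

\smallskip

\textit{Proof of claim.} By dominated convergence, some member $F$ of the F\o lner sequence satisfies
\begin{equation}\label{e:F}
\int_{K_j}\frac{|Ft\triangle F|}{|F|}\dd t<2^{-j-1}.
\end{equation}
Let $C$ be the closure of $F^{-1}F$. Given $n$, put $S:=K_jB_nK_j$ and choose a compact set $Q\supset FS$. Let $q_1,q_2,\dots$ be uniformly distributed in $Q$ and $\sigma_1,\sigma_2,\dots$ uniformly distributed in $\{-1,1\}$, all independent. For $s\in S$ put
\[
J(s):=\min\{i:q_i\in Fs\},\qquad g(s):=\sigma_{J(s)}.
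\]
For each $s\in S$ the minimum exists almost surely. Where it does not exist, and outside $S$, put $g=1$. Then $g$ is jointly measurable in $s$ and the random data.

Let $s\in B_n$ and $t\in K_j$. We have $J(ts)\ne J(s)$ exactly if the first $q_i$ that falls into $Fts\cup Fs$ lies in $Fts\triangle Fs$. Therefore
\[
\EE\,|g(ts)-g(s)|=\frac{|Ft\triangle F|}{|Ft\cup F|}.
\]
By \eqref{e:F}, the first term of $R_{j,n}(g)$ has expectation less than $2^{-j-1}$.

Now let $k\ge0$, $\bt\in K_j^k$, $t_0:=e$ and $s,s'\in B_n$. Suppose that $Fs$ is disjoint from $Fst_1,\dots,Fst_k$ and from $Fs't_0,\dots,Fs't_k$. Then the index $J(s)$ occurs exactly once in the product $g_\bt(s)g_\bt(s')$. Conditioning on the $q_i$ shows that this product has expectation zero. If $Fs$ meets $Fst_i$, then $st_is^{-1}\in C$. If $Fs$ meets $Fs't_i$, then $s'\in Cst_i^{-1}$. Integrating over $s$ and $s'$, we find
\[
\EE\,|\Av_n(g_\bt)|^2\le\sum_{i=1}^k\theta_n(t_i)+(k+1)\frac{|C|}{|B_n|},\qquad\theta_n(t):=\Av_n\big(s\mapsto1_C(sts^{-1})\big).
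\]
By Lemma~\ref{l:escape}, $\int_{K_j\setminus N}\theta_n(t)\dd t\to0$. So the expectations of the remaining terms of $R_{j,n}(g)$ tend to zero as $n\to\infty$. For large $n$ we get $\EE\,R_{j,n}(g)<2^{-j}$, and the claim follows.

\smallskip

Choose $n_1<n_2<\cdots$ and functions $g^{(j)}$ such that
\[
R_{j,n_j}(g^{(j)})<2^{-j}\qquad\text{and}\qquad|B_{n_1}\cup\dots\cup B_{n_{j-1}}|\le|B_{n_j}|/j.
\]
As $2^{-j}$ is summable, each of the quantities $\Av_{n_j}(|g^{(j)}(t\,\cdot)-g^{(j)}|)$, $\Av_{n_j}(g^{(j)})$ and $\Av_{n_j}(g^{(j)}_\bt)$ tends to zero, for almost every $t\in G$ and almost every $\bt\in(G\setminus N)^k$.

Let $h$ equal $g^{(j)}$ on $B_j':=B_{n_j}\setminus\bigcup_{i<j}B_{n_i}$, and let $h=1$ outside the union of these disjoint sets. For fixed $t,t_1,\dots,t_k$, the proportion of $s\in B_{n_j}$ for which $s,ts,st_1,\dots,st_k$ all lie in $B'_j$ tends to one. So we may replace $g^{(j)}$ by $h$ in the three limits above. This proves (b), and it proves (a) for almost every $t$. The elements $t$ satisfying (a) form a subgroup, and a subgroup of full measure is all of $G$.
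\end{proof}

Below, $G$ acts on functions $y$ on $G$ by $(gy)(s):=y(sg)$. Thus $(sy)(e)=y(s)$.

\begin{theorem}\label{t:sharp}
Let $G$ be second countable, and suppose that $N$ has infinite index.

(a) Every F\o lner sequence has a subsequence along which some system $(X,G,m)$ with pure point spectrum has a generic point that is not mean almost periodic.

(b) Let $G$ be discrete. Every F\o lner sequence has a subsequence along which some $x\in\{-1,1\}^G$ satisfies $D(x,tx)=0$ for all $t\in G$ and is generic for the uniform Bernoulli measure on $\{-1,1\}^{G/N}\subset\{-1,1\}^G$. In particular, $x$ is mean almost periodic and generic for a measure without pure point spectrum.
\end{theorem}

\begin{proof}
Since $N\ne G$, the group is not compact, and Lemma~\ref{l:random} applies.

\smallskip

(a) Take $h$ from that lemma and $\psi\in C_c(G)$ with $\psi\ge0$ and $\int\psi=1$. Put
\[
x(s):=\int\psi(u)h(us)\dd u,\qquad\omega(t):=\|\psi(\cdot\,t^{-1})-\psi\|_1.
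\]
Let $X$ consist of all $y:G\to[-1,1]$ with $|y(ts)-y(s)|\le\omega(t)$ for all $s,t\in G$. By the Arzel\`a--Ascoli theorem, $X$ is compact and metrizable in the topology of locally uniform convergence. It contains $x$ and is invariant, and the action is continuous.

By Lemma~\ref{l:random}(a) and \eqref{e:fatou} we have $\oM(|x-h|)=0$. Hence every $\mu\in V(x)$ satisfies
\[
\int|y(t)-y(e)|\dd\mu(y)=0\quad(t\in G),\qquad\int|y(e)|\dd\mu(y)=1,\qquad\int y(e)\dd\mu(y)=0.
\]
As $G$ is separable, $\mu$ gives mass $1/2$ to each of the constant functions $1$ and $-1$. So $x$ is generic for this measure, which has pure point spectrum.

Suppose that $x$ is mean almost periodic. By \eqref{e:up}, the length function
\[
q(t):=\oM(|h(\cdot\,t)-h|)=\oM\big(s\mapsto|(stx)(e)-(sx)(e)|\big)
\]
satisfies $q\prec r_x$. So finitely many translates of $\{q<1\}$ cover $G$. Since $|h(st)-h(s)|=1-h(s)h(st)$, Lemma~\ref{l:random}(b) gives $q(t)=1$ for almost every $t\notin N$. Thus finitely many cosets of $N$ cover $G$ up to a null set. Then every coset of $N$ has positive measure, so there are no further cosets. This contradicts the assumption.

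\smallskip

(b) Apply Lemma~\ref{l:random} to $(B_n^{-1})$, and put $x(s):=h(s^{-1})$. As $G$ is discrete, part (b) of the lemma holds for every $\bt\in(G\setminus N)^k$. Along the corresponding subsequence of $(B_n)$, part (a) gives $\oM(|x(\cdot\,t)-x|)=0$ for all $t$. By left invariance, $\oM(s\mapsto|(stx)(u)-(sx)(u)|)=0$ for every coordinate $u$. Hence $D(x,tx)=0$.

Let $\mu\in V(x)$. If $t\in N$, then $|x(ts)-x(s)|\le\sum_w|x(sw)-x(s)|$, where $w$ runs through the finitely many conjugates of $t$. So $\oM(|x(t\,\cdot)-x|)=0$, and $\mu$ is concentrated on the functions that are constant on cosets of $N$. Next let $u_0,\dots,u_k$ lie in distinct cosets, where $k\ge0$. Then $t_i:=u_0u_i^{-1}\notin N$ for $1\le i\le k$, and
\[
\prod_{i=0}^k(sx)(u_i)=\prod_{i=0}^kh(s^{-1}u_i^{-1})=h_\bt(s^{-1}u_0^{-1}).
\]
By Lemma~\ref{l:random}(b), we obtain $\int y(u_0)\cdots y(u_k)\dd\mu(y)=0$. So all non-trivial Fourier coefficients of $\mu$ on the compact group $\{-1,1\}^{G/N}$ vanish, and $\mu$ is the uniform Bernoulli measure. The Bernoulli shift of the infinite group $G/N$ is mixing. Its finite-dimensional invariant subspaces therefore consist of constants.
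\end{proof}

\begin{remark}
The measure in (a) can be taken ergodic if $G$ is discrete and has a non-trivial finite-dimensional unitary representation $\pi$. Let $K$ be the closure of $\pi(G)$. Let $c:G\to K$ take two distinct values according to the sign of $h$, and put $x:=\pi\cdot c\in K^G$. By Lemma~\ref{l:random}(a), every limit measure of $x$ lives on $\{y:y=\pi(\cdot)y(e)\}$. This set is a copy of the rotation on $K$, so $x$ is generic for Haar measure on it. As $\|c(st)-c(s)\|\le\|x(st)-x(s)\|+\|\pi(t)-1\|$, mean almost periodicity of $x$ would again make $q$ precompact.
\end{remark}

\begin{coro}[Classification of the groups]\label{c:classification}
For a second countable, locally compact, unimodular, amenable group $G$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] The $\FC$-centre of $G$ has finite index.
\item[(ii)] For every F\o lner sequence, every system $(X,G,m)$ and every generic point $x$, the measure $m$ has pure point spectrum if and only if $x$ is mean almost periodic.
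\end{itemize}
For discrete $G$, either one of the two implications in (ii) already implies (i). For finitely generated discrete $G$, the conditions hold if and only if $G$ is virtually abelian.
\end{coro}

\begin{proof}
All but the last statement follow from Corollary~\ref{c:generic} and Theorem~\ref{t:sharp}. Let $G$ be finitely generated. An abelian subgroup of finite index is contained in $N$. Conversely, if $N$ has finite index, then it is finitely generated. The centralizers of its generators have finite index, and so the centre of $N$ has finite index in $G$.
\end{proof}

\textbf{Example - the Heisenberg group.} Here is an explicit instance of the failure. Let $G=\ZZ^3$ with the product $(a,b,c)(a',b',c')=(a+a',b+b',c+c'+ab')$. The sets
\[
B_n:=\{(a,b,c):n\le a,b<2n,\ 0\le c<n^{3/2}\}
\]
form a F\o lner sequence. Let $\TT$ be the unit circle. Define $x\in\TT^G$ by $x(a,b,c):=\exp(2\pi ic/a)$ for $a\ne0$, and by $1$ otherwise. Right translation by $(0,1,0)$ fixes $x$, and right translation by $(1,0,0)$ changes $x$ by $O(n^{-1/2})$ on $B_n$. These two elements generate $G$, so $r_x=0$. On the other hand, $(k,0,0)(a,b,c)=(a+k,b,c+kb)$. So every $\mu\in V(x)$ satisfies
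\[
\int y(k,0,0)\,\overline{y(e)}\dd\mu(y)=\int_1^2\!\!\int_1^2\exp(2\pi ik\beta/\alpha)\dd\alpha\dd\beta\qquad(k\in\ZZ).
\]
Thus the function $y\mapsto y(e)$ has a non-zero, absolutely continuous spectral measure for the element $(1,0,0)$, and $\mu$ does not have pure point spectrum.

\section{Almost every point and solvable groups}\label{s:ae}

We turn to the second part of the theorem of \cite{LSS}. For a much larger class of groups, including the Heisenberg group, we show that points such as those of the previous section are exceptional.

\bigskip

\begin{definition}[$\FC$-solvable groups]
The group $G$ is $\FC$-solvable if it has closed normal subgroups $\{e\}=G_0\subset G_1\subset\dots\subset G_k=G$ such that all conjugacy classes of each group $G_{i+1}/G_i$ are relatively compact.
\end{definition}

Abelian and compact factors are allowed. So all virtually solvable groups are $\FC$-solvable. The same holds for almost connected amenable groups: modulo a compact normal subgroup they are Lie groups with cocompact solvable radical, see \cite{Pat2}. The groups in which $N$ has finite index are $\FC$-solvable by means of the series $\{e\}\subset N\subset G$.

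We say that the \textit{pointwise ergodic theorem holds} for $(X,G,m)$ if $\Av_n(s\mapsto g(sx))$ converges almost everywhere for each $g\in L^1(X,m)$. For second countable $G$ this is true along tempered F\o lner sequences, and every F\o lner sequence has a tempered subsequence \cite{Lin}.

For a bounded continuous length function $p$ we put
\[
p^\sharp(t):=\oM\big(s\mapsto p(sts^{-1})\big).
\]
This is a Borel length function. It is invariant under conjugation because $\oM$ is right invariant. Since $\int d(sx,stx)\dd m(x)=\ud_m(sts^{-1})$, inequality \eqref{e:fatou} gives
\begin{equation}\label{e:sharp}
\ud_m^\sharp(t)\le\int_Xr_x(t)\dd m(x).
\end{equation}
So typical points control the conjugation average of $\ud_m$. The next proposition undoes this average.

\begin{prop}[Removing the conjugation average]\label{p:undo}
Let $G$ be $\FC$-solvable and let $p\le1$ be a continuous length function. If $p^\sharp$ is precompact, then so is $p$.
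\end{prop}

\begin{proof}
Put $p_i(t):=\inf_{a\in G_i}p(ta)$. As $G_i$ is normal, $p_i$ is a length function, and it is continuous because $p_i\le p$. Also, $p_i^\sharp\le p^\sharp$ is precompact. We have $p_k=0$ and $p_0=p$. So it suffices to show that $p_i$ is precompact if $p_{i+1}$ is.

Both $p_i$ and $p_i^\sharp$ vanish on $G_i$. We regard them as length functions on $\Gamma:=G/G_i$, where they are continuous and Borel, respectively. The closed normal subgroup $H:=G_{i+1}/G_i$ of $\Gamma$ is amenable. Let $\eps>0$ and $U:=\{p_i<\eps\}\subset\Gamma$. The image of $\{p_{i+1}<\eps\}$ lies in $UH$. Hence there is a finite set $F$ with
\begin{equation}\label{e:UHF}
\Gamma=UHF.
\end{equation}
By Lemma~\ref{l:basic}(d), it remains to show that $p_i$ is precompact on $H$.

Let $c$ be the constant that Lemma~\ref{l:smooth} assigns to $H$, $p_i^\sharp$ and $\eps$. Fix $t\in H$. The set $\{g^{-1}tg:g\in HF\}$ is a finite union of conjugates of the $H$-conjugacy class of $t$, and so it is relatively compact in $H$. As $p_i^\sharp$ is invariant under conjugation, the lemma gives a probability measure $\nu$ on $H$ with
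\[
\int p_i^\sharp\dd\nu\le\eps\qquad\text{and}\qquad\|(g^{-1}tg)\nu-\nu\|\le\eps+c\,p_i^\sharp(t)\quad\text{for all }g\in HF.
\]
By \eqref{e:fatou} there is an $s\in\Gamma$ with $\int p_i(svs^{-1})\dd\nu(v)<2\eps$. Using \eqref{e:UHF}, write $s=ug$ with $u\in U$ and $g\in HF$. Then
\[
\int p_i(gvg^{-1})\dd\nu(v)<4\eps.
\]
Put $w:=g^{-1}tg$. For every $v$ we have $t=(gwvg^{-1})(gvg^{-1})^{-1}$. Therefore
\begin{align*}
p_i(t)&\le\int p_i(gwvg^{-1})\dd\nu(v)+\int p_i(gvg^{-1})\dd\nu(v)\\
&\le8\eps+\|w\nu-\nu\|\ \le\ 9\eps+c\,p_i^\sharp(t).
\end{align*}
Here $c$ does not depend on $t\in H$, and Lemma~\ref{l:basic}(b) completes the proof.
\end{proof}

\begin{theorem}\label{t:ae}
Let $G$ be $\FC$-solvable, and let $(X,G,m)$ be a dynamical system for which the pointwise ergodic theorem holds. Then the following conditions are equivalent:
\begin{itemize}
\item[(i)] The measure $m$ has pure point spectrum.
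\item[(ii)] There is a precompact length function $p$ with $r_x\prec p$ for almost every $x\in X$.
\end{itemize}
For ergodic $m$, two further conditions can be added to the list:
\begin{itemize}
\item[(iii)] Almost all points are mean almost periodic.
\item[(iv)] The mean almost periodic points do not form a null set.
\end{itemize}
\end{theorem}

\begin{remark}
Condition (ii) says that almost all points are mean almost periodic with common almost periods. Without ergodicity it cannot be weakened to (iii), as the map $(z,z')\mapsto(z,zz')$ on $\TT^2$ with Haar measure shows. The ergodic theorem is used only in (i)$\Longrightarrow$(ii), and this implication does not need $\FC$-solvability.
\end{remark}

\begin{proof}
(i)$\Longrightarrow$(ii): As $L^2(X,m)$ is separable, only countably many finite-dimensional irreducible representations $\pi_1,\pi_2,\dots$ occur in it. By Lemma~\ref{l:basic}(a),(b), the length function
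\[
p(t):=\sum_j2^{-j}\|\pi_j(t)-1\|
\]
is precompact. Let $f\in C(X)$. Choose Borel functions $g_k$ in finite-dimensional invariant subspaces $W_k$ with $\sum_k\|f-g_k\|_1<\infty$, and put
\[
a_k(x):=\oM\big(s\mapsto|f(sx)-g_k(sx)|\big).
\]
By the pointwise ergodic theorem and Fatou's lemma, $\int a_k\dd m\le\|f-g_k\|_1$. So $a_k(x)\to0$ for almost every $x$.

Fix $k$ and an orthonormal basis $(\eta_i)$ of $W_k$ consisting of Borel functions. Define a bounded function on $G$ by $u_{k,x}(s):=\sum_i\langle T_{s^{-1}}g_k,\eta_i\rangle\,\eta_i(x)$. For each $s$ we have $u_{k,x}(s)=g_k(sx)$ for almost every $x$. By Fubini's theorem, almost every $x$ satisfies this for almost every $s$. By \eqref{e:pE} and the Cauchy--Schwarz inequality, there is a constant $c_{k,x}$ with $|u_{k,x}(st)-u_{k,x}(s)|\le c_{k,x}\,p(t)$ for all $s,t\in G$. Thus almost every $x$ satisfies
\[
\oM\big(s\mapsto|f(stx)-f(sx)|\big)\le2a_k(x)+c_{k,x}\,p(t)\qquad\text{for all $k$ and $t$}.
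\]
So the left-hand side, as a function of $t$, is $\prec p$ for almost every $x$. We apply this to the functions $d_z$, with $z$ in a countable dense subset of $X$. Then \eqref{e:down} gives (ii).

\smallskip

(ii)$\Longrightarrow$(i): If $p(t_n)\to0$, then $\ud_m^\sharp(t_n)\to0$ by \eqref{e:sharp} and dominated convergence. So $\ud_m^\sharp$ is precompact. By Proposition~\ref{p:undo}, $\ud_m$ is precompact, and Theorem~\ref{t:left} gives (i).

\smallskip

The implications (ii)$\Longrightarrow$(iii)$\Longrightarrow$(iv) are immediate.

\smallskip

(iv)$\Longrightarrow$(i): Let $m$ be ergodic and suppose that (i) fails. By Theorem~\ref{t:left} and Proposition~\ref{p:undo}, $\ud_m^\sharp$ is not precompact. So there are $\eps>0$ and a sequence $(t_i)$ with $\ud_m^\sharp(t_i^{-1}t_j)>\eps$ for $i\ne j$. By \eqref{e:sharp}, the set $\{x:r_x(t_i^{-1}t_j)>\eps\}$ contains a compact set $C_{ij}$ of positive measure. The set $GC_{ij}$ is $\sigma$-compact and invariant, and hence has full measure. If $x$ belongs to all these sets, then \eqref{e:conj} gives
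\[
\sup_{g\in G}r_x(gt_i^{-1}t_jg^{-1})>\eps\qquad\text{for all }i\ne j.
\]
By Lemma~\ref{l:basic}(c), $r_x$ is not precompact. So almost no point is mean almost periodic.
\end{proof}

Some assumption on the group is needed, as the next two examples show.

\medskip

\textbf{Example - finitary permutations.} Let $G$ be the group of finitely supported permutations of $\NN$. It acts on $X=\{-1,1\}^\NN$ by $(gy)(i)=y(g^{-1}i)$. The uniform product measure $m$ is ergodic by the Hewitt--Savage law. The coordinate functions form an infinite orthonormal set within one orbit, so $m$ does not have pure point spectrum. For fixed $i$, the sets $\{s:s^{-1}i=j\}$, $j\in\NN$, are infinitely many disjoint right translates of each other. So each of them has density zero along any F\o lner sequence. Now $(stx)(i)\ne(sx)(i)$ forces $s^{-1}i$ to lie in the finite support of $t$. Hence $r_x=0$, and every $x\in X$ is mean almost periodic along every F\o lner sequence.

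\medskip

\textbf{Example - a finitely generated group.} Let $(X,S)$ be a Sturmian subshift with invariant measure $m$. Its topological full group consists of the homeomorphisms $y\mapsto S^{n(y)}y$ with $n:X\to\ZZ$ continuous. The commutator subgroup $G$ is finitely generated \cite{Mat} and amenable \cite{JM}. It preserves $m$ and contains the even permutations of the levels of any clopen tower. So it has the same orbits as $S$ and acts ergodically.

For $k\ge2$, partition $X$ into clopen sets $P_1,\dots,P_a$ of diameter less than $1/k$. Take a Kakutani--Rokhlin partition whose towers have height at least $ka$ and whose levels each lie in one $P_i$. Let $g_k$ permute the levels within each tower so that every $g_k^{-1}P_i$ meets each tower in a block of consecutive levels. In each tower two levels lie in the same $P_i$. So the permutations can be chosen even, and then $g_k\in G$. Suppose that $t\in G$ moves points by at most $R$ steps. Then $g_ky$ and $g_kty$ lie in the same $P_i$, unless $y$ is in one of at most $2Ra$ levels of its tower. Hence
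\begin{equation}\label{e:contract}
\ud_m(g_ktg_k^{-1})=\int d(g_ky,g_kty)\dd m(y)\le\frac{2R+1}k\to0.
\end{equation}
If $\pi$ is a finite-dimensional subrepresentation of $L^2(X,m)$, it follows that $\|\pi(t)-1\|=\|\pi(g_ktg_k^{-1})-1\|\to0$. So $\pi$ is trivial. By ergodicity, $m$ does not have pure point spectrum for $G$.

Enumerate $G=\{t_1,t_2,\dots\}$. For a finitely supported probability measure $\beta$ put $\Delta_n(\beta):=\sum_{i\le n}(\|t_i\beta-\beta\|+\|\beta t_i-\beta\|)$. Choose a finite set $F_n$ whose uniform distribution has $\Delta_n<1/n$. By \eqref{e:contract} and the uniform continuity of each element of $F_n$, there is a $k$ with
\[
\ud_m(st_is^{-1})<2^{-n}\qquad\text{for all }s\in F_ng_kF_n\text{ and }i\le n.
\]
Let $\beta$ be the distribution of $ug_kv$, with $u$ and $v$ independent and uniform in $F_n$. Then $\Delta_n(\beta)<1/n$. By the layer cake formula, as in Namioka's argument \cite{Nam}, the uniform distribution on some superlevel set $B_n\subset F_ng_kF_n$ of $\beta$ also has $\Delta_n<1/n$. So $(B_n)$ is a F\o lner sequence, and $\sum_n\int\Av_n(s\mapsto d(sx,stx))\dd m(x)<\infty$ for each $t$. Hence $r_x=0$ for almost every $x$. This persists along a tempered subsequence, for which the pointwise ergodic theorem holds.

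\begin{appendix}

\section{Precompact length functions}\label{a:length}

This appendix contains the two facts on length functions used above. The first one is routine.

\begin{lemma}\label{l:basic}
Let $p$ and $q$ be length functions on a group $G$, and let $H$ be a subgroup.

(a) If $p$ and $q$ are precompact on $H$, then so is $p+q$. If $p$ is precompact on $H$ and $q\prec p$, then $q$ is precompact on every subgroup of $H$.

(b) Suppose that for every $\eps>0$ there is a length function $p_\eps$, precompact on $H$, with $q\le\eps+p_\eps$ on $H$. Then $q$ is precompact on $H$.

(c) If $p$ is precompact on $G$, then so is $p^*(t):=\sup_{g\in G}p(gtg^{-1})$.

(d) Suppose that $p$ is precompact on $H$ and that for every $\eps>0$ there is a finite set $F$ with $G=\{p<\eps\}HF$. Then $p$ is precompact on $G$.
\end{lemma}

\begin{proof}
(a) A pseudometric space is totally bounded if and only if every sequence in it has a Cauchy subsequence. Both statements follow from this.

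(b) An $\eps$-net in $H$ for $p_\eps$ is a $2\eps$-net for $q$.

(c) If $G=\{p<\eps\}F$, then $p^*(t)\le2\eps+\sum_{f\in F}p(ftf^{-1})$. Each summand is precompact, since conjugation is an automorphism. Now apply (a) and (b).

(d) If also $H\subset\{p<\eps\}F'$, then $G=\{p<2\eps\}F'F$.
\end{proof}

The second fact provides measures that live on almost periods and are almost invariant under much better almost periods. We write $w\nu$ for the image of $\nu$ under $v\mapsto wv$, and $\|\cdot\|$ for the total variation norm. We use F\o lner's condition, see \cite{Pat2}: if $H$ is amenable, $C\subset H$ is compact and $\eta>0$, then there is a compact set $\Phi$ of positive left Haar measure with $|w\Phi\triangle\Phi|\le\eta|\Phi|$ for all $w\in C$.

\begin{lemma}[Smoothing]\label{l:smooth}
Let $H$ be an amenable locally compact group, $p$ a precompact Borel length function on $H$, and $\eps>0$. There is a constant $c$ such that every compact set $C\subset H$ admits a compactly supported probability measure $\nu$ on $H$ with
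\[
\int p\dd\nu\le\eps\qquad\text{and}\qquad\|w\nu-\nu\|\le\eps+c\,p(w)\quad\text{for all }w\in C.
\]
\end{lemma}

\begin{proof}
Put $\kappa:=\max(\eps-p,0)$. Then $0\le\kappa\le\eps$ and $|\kappa(w^{-1}v)-\kappa(v)|\le p(w)$. Choose a finite set $F$, with $k$ elements say, such that $H=F\{p<\eps/2\}$. Then $\sum_{f\in F}\kappa(f^{-1}v)\ge\eps/2$ for all $v\in H$. We show that $c:=4k/\eps$ works.

Let $\eta:=\min(1,\eps)/(4k)$, and take $\Phi$ from F\o lner's condition for $C\cup F^{-1}$ and $\eta$. With $I:=\int_\Phi\kappa(v)\dd v$ we have
\[
\frac\eps2|\Phi|\le\sum_{f\in F}\int_{f^{-1}\Phi}\kappa(v)\dd v\le k\,(I+\eps\eta|\Phi|),
\]
and so $I\ge\eps|\Phi|/(4k)$. Let $\nu$ have density $\kappa1_\Phi/I$. It is concentrated on $\{p<\eps\}$. For $w\in C$, the measure $w\nu$ has density $\kappa(w^{-1}\cdot)1_{w\Phi}/I$. Hence
\[
\|w\nu-\nu\|\le\frac{p(w)|\Phi|+\eps\eta|\Phi|}{I}\le c\,p(w)+\eps.\qedhere
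\]
\end{proof}

\section{Unbounded conjugacy classes}\label{a:conj}

We show that, outside the $\FC$-centre, most conjugates of most elements leave any given compact set. The proof uses the classical link between central functions and compact invariant neighbourhoods, compare \cite{Mos}.

\begin{lemma}\label{l:escape}
Let $G$ be second countable, and let $C,K\subset G$ be compact. Then the functions $\theta_n(t):=\Av_n(s\mapsto1_C(sts^{-1}))$ satisfy
\[
\int_{K\setminus N}\theta_n(t)\dd t\to0.
\]
\end{lemma}

\begin{proof}
We have $0\le\theta_n\le1$, and $\int\theta_n(t)\dd t=|C|$ by unimodularity. So $(\theta_n)$ is bounded in $L^2(G)$, and it suffices to show that every weak limit point $\xi$ vanishes almost everywhere outside $N$. Clearly $\xi\ge0$. For $g\in G$,
\[
\sup_{t\in G}|\theta_n(gtg^{-1})-\theta_n(t)|\le\frac{|B_ng\triangle B_n|}{|B_n|}\to0.
\]
Testing against $C_c(G)$, we see that $\xi$ is invariant under conjugation as an element of $L^2(G)$.

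We may assume that $\xi\ne0$. The function $u(t):=\int\xi(v)\xi(t^{-1}v)\dd v$ is a coefficient of the regular representation, so it is continuous and vanishes at infinity. It is invariant under conjugation, and $u(e)>0$. Hence $U:=\{u\ge u(e)/2\}$ is a compact, conjugation invariant neighbourhood of $e$. For the same reasons, $\zeta(t):=\int_{tU}\xi(v)\dd v$ is continuous, vanishes at infinity and is invariant under conjugation. For $a>0$ the set $\{\zeta\ge a\}$ is therefore compact and conjugation invariant, and so it lies in $N$. Finally, $\zeta$ is positive at every point of the support of the measure $\xi(t)\dd t$. Thus this support is contained in $N$.
\end{proof}

\end{appendix}

\end{document}
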